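\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\cM}{{\cal M}}

\title{Dichromatic sums over non-separable rooted maps:
the Potts transition is first order for all $q>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the sum of the dichromatic polynomials $\chi(M;x,y)$ of large
non-separable rooted planar maps, on and near the self-dual line $x=y>1$.
Baxter estimated numerically that the corresponding $q$-state Potts model has
a first-order transition only when $q$ exceeds about 72. We prove that the
threshold is exactly 4. For $q>4$ we express the free energy, the jump in its
derivative and the order parameter in elliptic functions. We also show that
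the free energy has an essential singularity at $q=4$.
\end{abstract}

\section*{Introduction}

Tutte \cite{Tutte71} began the study of dichromatic polynomials $\chi(M;x,y)$
summed over rooted planar maps $M$, and Liu \cite{Liu} adapted his functional
equation to non-separable maps. By the work of Fortuin and Kasteleyn
\cite{FK}, such a sum describes a Potts model with $q=(x-1)(y-1)$ states on a
fluctuating lattice. We take $x,y>1$ throughout.

Let $R(m)$ be the sum of $\chi$ over non-separable rooted maps with $m$ edges.
If a map has $i+1$ faces and $j+1$ vertices, then $i+j=m$. Baxter
\cite{Baxter01} studied the partition function per edge and the order
parameter,
\begin{equation}\label{defs}
\kappa(x,y)=\lim_{m\to\infty}R(m)^{1/m},\qquad
\cM=\lim_{x\to y^+}\ \lim_{m\to\infty}
\Big\langle\frac{j-i}{m}\Big\rangle .
\end{equation}
The average is over the terms of $R(m)$, and the inner limit may be read as
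either an upper or a lower limit. From maps of up to 56 edges he inferred that
$\cM\neq0$, and that the derivative of $\kappa$ jumps across the line $x=y$,
precisely when $x>x_c\simeq9.5$. This means $q_c\simeq72$, against $q_c=4$ for
the square lattice \cite{Baxter73,DGHMT}. He asked whether the large-map limit
can be found explicitly, and whether the singularity at $q_c$ is essential.

Much has since been learnt about the sum over \emph{all} rooted maps. Bernardi
and Bousquet-M\'elou proved that its generating function is algebraic for
special $q$, as is the non-separable one \cite{BBM11}, and differentially
algebraic in general \cite{BBM17}. Solutions in elliptic functions were given
by Guionnet, Jones, Shlyakhtenko and Zinn-Justin \cite{GJSZ} and by Borot,
Bouttier and Guitter \cite{BBG}. On the self-dual line the model is an $O(n)$
loop model with $n=\sqrt q$. Its critical solution, due to Gaudin and Kostov
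\cite{GK}, has recently been proved for $q<4$ \cite{BDS} and for $q=4$
\cite{DHPW}. For $q>4$, Eynard and Kristjansen \cite{EK} found the singularity
typical of trees, and the maps are now known to converge to the continuum
random tree \cite{Feng,OpenAI}. Their non-separable pieces are then small, so
these results do not locate $q_c$.

Our result divides into two cases. We use the standard notation
$K,K',E,E',k',Z,\Theta$ for Jacobi's elliptic functions of modulus $k$
\cite{BF}.

\medskip\noindent
THEOREM. {\it Let $x>1$, $n=x-1$ and $q=n^2$. Then
\begin{equation}\label{kappa}
\kappa(x,x)=\frac{9\,n^2\,T_c}{2(n+2)(3-r)^2},
\end{equation}
with $T_c$ and $r$ as follows.

\smallskip\noindent
{\rm Case 1:} $q\le4$. Put $n=2\cos\mu$, $0\le\mu<\pi/2$. Then $T_c=1$ and
$r=(\pi^2/\mu^2-1)\tan^2(\mu/2)$, which is $\pi^2/4$ at $\mu=0$. Moreover
$\cM=0$ and
\[
\log\kappa(x+\epsilon,x-\epsilon)=\log\kappa(x,x)+O(\epsilon^2).
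\]
{\rm Case 2:} $q>4$. Put $n=2\cosh\lambda$, $\lambda>0$, and define
\begin{equation}\label{notation}
\rho=\tanh(\lambda/2),\quad u=\lambda K'/\pi,\quad
s=\sn u,\quad c=\cn u,\quad d=\dn u .
\end{equation}
There is exactly one modulus $k=k_c$ in $(0,1)$ for which
\begin{equation}\label{kc}
2K<u<3K,\qquad sd/c=Z(u)+\lambda/(2K).
\end{equation}
At this modulus $T_c=k'^2/d^2$, $r=\rho^2/s^2<3$, and
\begin{gather}
\cM=\frac{3(1+r)}{3-r}\;\frac{k\,s\,c}{\rho\,d}\;>\;0,\label{order}\\
\log\kappa(x+\epsilon,x-\epsilon)=\log\kappa(x,x)
+\frac{(1+r)\cM}{2n}\,|\epsilon|+O(|\epsilon|^{3/2}).\label{kink}
\end{gather}
In particular $x_c=3$ and $q_c=4$. At $x=3$ the function $\kappa(x,x)$ is
infinitely differentiable but not analytic.}
\medskip

The value of $\kappa$ in case 1 could also be extracted from
\cite{GK,BDS,DHPW}. To our knowledge case 2, the value of $q_c$ and the
behaviour at $q=4$ are new. Our starting point is not: the functional
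relations are those of \cite{BBG}, and their solution by theta functions
follows \cite{EK,BBG,GJSZ}. Removing tree-like outgrowths from the $O(n)$
model with $n>2$ was discussed by Durhuus and Kristjansen \cite{DK}. Here we
continue the solution beyond the point where the sum over all maps diverges,
as far as the singularity of the non-separable sum. We then show that two
singularities, dual to one another, cross there.

The next two sections set up the large-graph limit and the functional
relations. We solve the relations parametrically, treat the two cases, and
then examine the neighbourhood of $q=4$. The longer parts of the working are
in three appendices.

\section*{The dichromatic polynomial and the large-graph limit}

For a set $S$ of edges of $M$, let $C$ be the number of components of the
spanning sub-graph it defines, and $D=C+|S|-j-1$ the number of independent
circuits. Then $\chi=\sum_S(x-1)^{C-1}(y-1)^D$. Write
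$x-1=ne^{2\eta}$, $y-1=ne^{-2\eta}$, and give each map an extra factor
$e^{(\xi-\eta)(j-i)}$. The pair $(M,S)$ then has weight
\begin{equation}\label{weight}
n^{C+D-1}\,e^{\xi(j-i)+\eta(m-2|S|)} .
\end{equation}
From now on $R(m)$ is the sum of these weights. The original problem is
$\xi=\eta$, and duality negates both $\xi$ and $\eta$.

The limit
\[
\phi(n,\xi,\eta)=\lim_{m\to\infty}m^{-1}\log R(m)
\]
exists. To see this, place two non-separable maps with $m_1,m_2\ge2$ edges
side by side, identify their root edges, and take $S=S_1\cup S_2$. The new map
is non-separable. Its pieces between the two ends of the root edge are
linearly ordered, so given $m_1$ it determines both original maps. At most
three pairs $S_1,S_2$ give the same $S$, and the exponents in (\ref{weight})
add to within bounded errors. Hence
$R(m_1+m_2-1)\ge{\rm const}\cdot R(m_1)R(m_2)$ and Fekete's lemma applies. The
limit is finite because the number of maps grows only exponentially.

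The function $\phi$ is convex in $(\log n,\xi,\eta)$, hence locally Lipschitz,
and it is even in $(\xi,\eta)$. Since $\log\kappa(x,y)=\phi(n,\eta,\eta)$, we
have
\begin{equation}\label{across}
\log\kappa(x+\epsilon,x-\epsilon)
=\phi\Big(n,\frac{\epsilon}{2n},\frac{\epsilon}{2n}\Big)+O(\epsilon^2),
\qquad n=x-1 .
\end{equation}
Also $\langle j-i\rangle=\partial_\xi\log R(m)$. By convexity, all limit
points of $\langle j-i\rangle/m$ lie between the left and right derivatives of
$\phi$ with respect to $\xi$.

\section*{Functional relations}

Let $B(v)=1+\sum_{m\ge1}R(m)v^m$, with radius of convergence $e^{-\phi}$. Let
$\Psi(t)=1+\cdots$ be the corresponding series for all rooted maps. A rooted
map consists of a non-separable core with an arbitrary rooted map in each
corner \cite{Tutte63}, and $\chi$ factorizes accordingly. Thus
$\Psi(t)=B(t\Psi(t)^2)$, the right-hand side converging for $t>0$ whenever the
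left-hand side does. It is convenient to put
\begin{equation}\label{TN}
T=8(n+2)t,\quad N=2nt\Psi(t),\qquad\text{so that}\qquad
v=\frac{2(n+2)N^2}{n^2T},\quad B=\frac{N}{2nt}.
\end{equation}
The derivative of $B$ is determined by
\begin{equation}\label{nu}
\nu=\frac{\rd\log v}{\rd\log T}=\frac2N\,\frac{\rd(TN)}{\rd T}-3
=\Big(1-\frac{2vB'(v)}{B(v)}\Big)^{-1}.
\end{equation}

We need one bound. Sheffield \cite[Section 4]{Sheffield} encodes the pairs
$(M,S)$ with $m$ edges injectively by words of length $2m$ in five letters.
The letters (two kinds of burger, two kinds of fixed order, and the flexible
order) occur $j$, $i$, $j-C+1$, $i-D$ and $C+D-1$ times respectively. Give
them the weights $ne^{\xi+\eta}$, $ne^{-\xi-\eta}$, $e^{-2\eta}/n$,
$e^{2\eta}/n$ and 1. A word then has weight (\ref{weight}), and exactly $m$ of
its letters are of the first two kinds. Summing over all such words shows that
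\begin{equation}\label{bound}
\Psi(t)\ \text{converges if}\quad 8|t|\cosh(\xi+\eta)\,(n+2\cosh2\eta)<1 .
\end{equation}
For $\xi=\eta=0$ this condition is $|T|<1$.

The following lemma, proved in Appendix A, allows us to calculate $N$.

\medskip\noindent
LEMMA. {\it For each sign, let $W_\pm(z)$ be bounded and analytic outside a
real interval $I_\pm$ that lies inside the circle $|z\mp1|=1/4$. Suppose that
$W_\pm$ has continuous boundary values on each side of $I_\pm$, that
$zW_\pm\to te^{\pm\xi}$ at infinity, and that
\begin{equation}\label{cut}
W_\pm(z+\ri0)+W_\pm(z-\ri0)-nW_\mp(z)=\tfrac14e^{\pm\eta}(z\mp1),
\qquad z\in I_\pm .
\end{equation}
If each $W_\pm$ is small enough on its circle (the bound being locally uniform
in $n,\eta$), then
\begin{equation}\label{readN}
W_+(z)=\frac{te^{\xi}}{z-1}-\frac{e^{-\eta}\,tN}{(z-1)^2}+O(z^{-3}).
\end{equation}}

\section*{The parametric solution}

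Let $n=2\cosh\lambda\ne2$, where $\lambda>0$ or $\lambda=\ri\mu$. Use the
notation (\ref{notation}) with an arbitrary modulus $0<k<1$, and define
\begin{gather*}
Y(w)=Z(w)+\frac{\pi w}{2KK'}=\int_0^w\Big(\frac{E'}{K'}-k^2\sn^2w'\Big)\rd w',\\
g(w)=e^{\lambda w/2K}\,\frac{\Theta(0)\,\Theta(w+u)}{\Theta(u)\,\Theta(w)} .
\end{gather*}
We write $Y$ for $Y(u)=Z(u)+\lambda/(2K)$. Since $E'/K'>k^2$, the integrand is
positive along the path from 0 to $u$, so $Y/\lambda>0$. The function $g$
satisfies $g(w+2K)=e^\lambda g(w)$, $g(w+2\ri K')=g(w)$ and
$g'/g=Y(w+u)-Y(w)$. In powers of $\psi=\sn w$ it is
$g=1+g_1\psi+g_2\psi^2+g_3\psi^3+\cdots$, where
\begin{equation}\label{gj}
g_1=Y,\quad 2g_2=Y^2-k^2s^2,\quad 6g_3=Y^3+(1+k^2-3k^2s^2)Y-2k^2scd .
\end{equation}

Take real parameters $\alpha,\beta,\gamma,\delta,\omega$, with $\alpha>0$ and
$\gamma,\delta$ small. (For imaginary $\lambda$ we need only
$\gamma=\delta=0$.) The function
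\[
z=\beta+\alpha/(\sn w-\delta)
\]
maps the strip $|{\rm Re}\,w|<K$, taken modulo $2\ri K'$, conformally onto the
sphere cut along two intervals $I_\pm$. These are the images of the lines
${\rm Re}\,w=\pm K$, and the two sides of $I_\pm$ correspond to $w$ and
$\pm2K-w$. Put
\begin{align*}
f&=\omega\,(z-\beta)\,g(w)\,[1+\gamma\sn(w+u)],\\
\bar f&=\omega\,(z-\beta)\,g(-w)\,[1+\gamma\sn(w-u)]
=e^{\mp\lambda}f(\pm2K-w).
\end{align*}
The pole of $g$ is cancelled by the zero of $z-\beta$, and the poles of
$\sn(w+u)$ by the zeros of $\Theta(w+u)$. So the only pole of $f$ or $\bar f$
in the closed strip is at $z=\infty$. On passing from one side of $I_\pm$ to
the other,
\begin{equation}\label{jump}
(f,\bar f)\longrightarrow(e^{\pm\lambda}\bar f,\ e^{\mp\lambda}f).
\end{equation}
It follows that the two functions $e^{\pm\lambda/2}f+e^{\mp\lambda/2}\bar f$
solve the homogeneous form of (\ref{cut}), each being analytic across $I_\mp$.
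Write $f=U+\rho V$ and $\bar f=U-\rho V$. Adding a particular solution linear
in $z$, we find that (\ref{cut}) is satisfied by
\[
W_++W_-=\frac{U-z\cosh\eta+\sinh\eta}{2(n-2)},\qquad
W_+-W_-=\frac{V+z\sinh\eta-\cosh\eta}{2(n+2)} .
\]
The behaviour at infinity is correct if
\begin{equation}\label{inf}
\begin{split}
U&=z\cosh\eta-\sinh\eta+\rho^2T\cosh\xi/(2z)+O(z^{-2}),\\
V&=-z\sinh\eta+\cosh\eta+T\sinh\xi/(2z)+O(z^{-2}).
\end{split}
\end{equation}

We regard $k,\gamma,\delta$ as independent. The terms of order $z$ in
(\ref{inf}) fix $\omega$ and $\eta$. The constant terms are linear equations
for $\alpha,\beta$, whose determinant at $\gamma=\delta=0$ is a non-zero
multiple of $Y$. The terms in $1/z$ fix $T$ and $\xi$, provided $T\ne0$. We
then \emph{define} $N$ by (\ref{readN}) and $v,B$ by (\ref{TN}). All these are
analytic functions of $\lambda,k,\gamma,\delta$. Negating $\gamma$ and
$\delta$ replaces $f(z)$ by $-\bar f(-z)$, so it negates $\beta,\xi,\eta$ and
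preserves $\alpha,\omega,T$.

\subsection*{The self-dual line}

When $\gamma=\delta=0$ we have $\xi=\eta=\beta=0$ and $\omega=1$. Equations
(\ref{readN}) and (\ref{inf}) become
\[
z\,g=z+\rho+\frac{\rho^2T}{2z}+\frac{\rho\,T(1-N)}{2z^2}+\cdots,
\qquad \psi=\alpha/z .
\]
Introduce
\[
P=\frac{sd}{cY},\quad Q=\frac{k^2sc}{dY},\quad A=\frac{cd}{sY},\quad
\Delta=(sd-cY)(dY-k^2sc).
\]
Comparison with (\ref{gj}) gives $\alpha=\rho/Y$ and
\begin{equation}\label{sol}
T=1-PQ,\qquad
N=1-\frac{\rho^2}{3}\Big[1+\frac{A(P+Q-2PQ)}{T}\Big].
\end{equation}
The products $PQ$, $AP$, $AQ$ and $APQ$ are regular where $s$ or $c$ vanishes.

As $k\to1$ we have $u\to\lambda/2$ and $Y(w)\to\tanh w$. Hence $\alpha\to1$,
$g\to1+\rho\psi$, and $I_\pm$ shrinks to the point $\pm1$. Therefore $U\to z$,
$V\to1$, and $W_\pm\to0$ uniformly on the circles of the lemma. So for $k$
near 1 and $\gamma,\delta$ small enough, our $N,v,B$ are the combinatorial
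quantities (\ref{TN}). For other $k$ they are analytic continuations of them.
In particular, by duality, $N$ and $v$ are even in $(\gamma,\delta)$.

Let a dot denote $kk'^2Y^{-2}\,\rd/\rd k$ along the self-dual line, at fixed
$\lambda$. In Appendix B we show that
\begin{gather}
\dot P/P=Q-P-A(1-2Q+PQ),\qquad \dot A/A=P+Q-2PQ+AT,\label{PA}\\
\dot T=2APQ(1-P)(1-Q)=-2k^2s\,\Delta/Y^5,\label{Tdot}\\
\rd(TN)/\rd T=1-\rho^2(1+A).\label{TNdot}
\end{gather}

\section*{Case 1: $q\le4$}

First let $q<4$ and put $\theta=\mu/\pi$, so that $0<\theta<1/2$ and
$u=\ri\theta K'$. Then $c$, $d$, $s/\ri$ and $Y/\ri$ are positive. Jacobi's
imaginary transformation gives
\[
sd/c-Y=\ri Z(\theta K',k'),\qquad Y-k^2sc/d=\ri Z(K'-\theta K',k'),
\]
and both zeta functions are positive. So by (\ref{Tdot}), $T$ increases from 0
as $k$ decreases from 1. Also $T=1-k^2s^2/Y^2<1$. By (\ref{bound}) and
analytic continuation, (\ref{sol}) gives the sum of the series $\Psi$ for
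every $0<k<1$. By continuity in $n$ this remains true at $q=4$, where
\[
P=K'/E',\qquad Q=k^2K'/E',\qquad \rho^2A=\pi^2/(4K'E').
\]

Now let $k\to0$, so that $K'=\log(4/k)+o(1)$ and $E'=1+O(k^2\log k)$. For
$q<4$ we have $|s|\le|\sn(\ri K'/2)|=k^{-1/2}$ and
\[
\theta K'=\int_0^{|s|}\frac{\rd\zeta}{\sqrt{(1+\zeta^2)(1+k^2\zeta^2)}}
={\rm arsinh}\,|s|+o(1).
\]
Thus $|s|\sim{\rm const}\cdot k^{-\theta}$ and
$Y=\ri\theta+O(k^{2-2\theta})$. It follows that
\[
1-T\sim{\rm const}\cdot k^{2-2\theta},\qquad
-\theta A=\sqrt{1+|s|^{-2}}+O(k^{2-2\theta}).
\]
In both situations $T\to1$ and, by (\ref{sol}), $N\to1-r/3$ with $r$ as in the
theorem. By (\ref{TNdot}), $\rd(TN)/\rd T$ has a finite limit. It differs from
that limit by a quantity of exact order
\begin{equation}\label{exponent}
(1-T)^{\mu/(\pi-\mu)}\quad(q<4),\qquad 1/|\log(1-T)|\quad(q=4).
\end{equation}
So $\Psi$ is singular at $T=1$, while $\rd v/\rd t$ stays bounded.

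Let $v_c$ be the limiting value of $v$. Then $B$ converges for $v<v_c$. If $B$
were analytic at $v_c$, then $t=v/B^2$ would be analytic there with non-zero
derivative, and inversion would make $\Psi$ analytic at $T=1$. Hence
$\kappa=1/v_c$, which is (\ref{kappa}).

At $x=2$ this gives $\kappa=27/2$, in agreement with $\chi(M;2,2)=2^m$ and
Tutte's growth rate $27/4$ \cite{Tutte63}. As $x\to1$ it gives
$9\pi^2/[4(3\pi-8)^2]$, the growth rate of non-separable maps carrying a
spanning tree \cite{AFS}.

Next take $\xi,\eta$ small. Pairing each $(M,S)$ with its dual shows that
$\Psi(t)$ is at least as large as at $\xi=\eta=0$. By (\ref{bound}) it still
converges at some $T=1-O(\xi^2+\eta^2)$. Since $\rd v/\rd t$ is bounded on the
self-dual line, $B$ converges at some $v\ge v_c-O(\xi^2+\eta^2)$. As $\phi$ is
convex and even,
\begin{equation}\label{flat}
0\le\phi(n,\xi,\eta)-\phi(n,0,0)=O(\xi^2+\eta^2).
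\end{equation}
With (\ref{across}), this gives the expansion of $\kappa$ in the theorem.

Finally, for any $\zeta>0$ the upper limit of $\pm\langle j-i\rangle/m$ is at
most $[\phi(n,\eta\pm\zeta,\eta)-\phi(n,\eta,\eta)]/\zeta$. Let $x\to y^+$
with $y\le3$. By continuity of $\phi$ and (\ref{flat}), this bound tends to a
quantity $O(\zeta)$. Hence $\cM=0$.

\section*{Case 2: $q>4$}

Now $u$ is real, and $u/K$ increases from 0 to $\infty$ as $k$ decreases from
1 to 0. We first locate the zeros of $\Delta$.

Its second factor is $d\,[Y(u+K)-Y(K)]$, which is positive because $Y(w)$ is
increasing. Equivalently, $Q<1$. Its first factor is positive for $0<u<K$,
since there
\[
\frac{sd}{c}-Y=\int_0^u\Big(\frac{\dn^2w}{\cn^2w}-\frac{E'}{K'}\Big)\rd w>0 .
\]
It is also positive for $K\le u\le2K$, where $s\ge0\ge c$. For $2K<u<3K$ both
$s$ and $c$ are negative, so $P,Q,A$ are positive, and $P$ runs from 0 to
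$\infty$. Wherever $P=1$, equation (\ref{PA}) gives
$\dot P=-(1+A)(1-Q)<0$. So $P=1$ at exactly one modulus $k_c$ in this range,
which proves the statement (\ref{kc}). Further, $\Delta>0$ for $k_c<k<1$.

We now follow the solution as $k$ decreases from 1 to $k_c$. While $0<u<2K$,
(\ref{Tdot}) shows that $T$ increases from 0 to 1. By (\ref{bound}),
$N=2nt\Psi(t)$ throughout this range, so $N$ is positive and increasing, and
$\dot v<0$.

For $u\ge2K$ we combine (\ref{sol}) and (\ref{TNdot}) to obtain
\[
T\dot N=-\frac{\rho^2}{3}\Big[2+A+\frac{A(2-P-Q)}{T}\Big]\dot T .
\]
At $u=2K$ we have $\dot T=0$, but $A\dot T=-2k^2cd\,\Delta/Y^6>0$. Thus
$\dot N<0$ and $\dot v<0$. This point is a singularity of $\Psi(t)$, but a
regular point of $B(v)$. Between it and $k_c$ we have $0<P,Q<1$, so $T>0$,
$\dot T>0$ and $\dot N<0$. Hence $N$ keeps growing while $T$ falls, and again
$\dot v<0$.

It follows that $B$ continues analytically along the real axis up to
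$v_c=v(k_c)$. At $k_c$ we have $P=1$, $Q=k^2c^2/d^2$ and $1+A=1/s^2$, so
\begin{equation}\label{crit}
T=T_c=\frac{k'^2}{d^2},\qquad N=1-\frac r3,\qquad
\nu=\nu_c=-\frac{3(1+r)}{3-r}.
\end{equation}
As $N>0$, we have $r<3$. Also $\dot T=\dot N=0$ at $k_c$, while
\begin{equation}\label{second}
\ddot T=-2AQ(1-Q)\dot P>0,\qquad
\dot\nu=-\frac{2\rho^2}{N}A(1+A)(1-Q)\ne0 .
\end{equation}
So $v$ has a non-degenerate maximum at $k_c$, and $\nu$ has a square-root
branch point as a function of $v$. By (\ref{nu}), $B$ has a singularity of the
form $(v_c-v)^{3/2}$. Its coefficients are positive, so by Pringsheim's
theorem its radius of convergence is $v_c$. This proves (\ref{kappa}).

It remains to move off the self-dual line. Put
\[
b=\frac{ksc}{\rho\,d}\bigg|_{k=k_c}>0 .
\]
In Appendix C we prove that, for $\xi=\eta\to0^+$ and locally uniformly in
$n>2$,
\begin{equation}\label{off}
\begin{split}
\phi(n,\xi,\eta)&=\phi(n,0,0)-\nu_c\,b\,(\xi+r\eta)+O(\eta^{3/2}),\\
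\partial_\xi\phi(n,\xi,\eta)&=-\nu_c\,b+O(\eta^{1/2}).
\end{split}
\end{equation}
The second line shows that the inner limit in (\ref{defs}) exists for $x$
slightly above $y$, and that $\cM=-\nu_cb$. This is (\ref{order}). The first
line, with (\ref{across}) and duality, gives (\ref{kink}).

\section*{The neighbourhood of $q=4$}

Put $u=2K+\lambda w$. Then (\ref{kc}) and the relation $u=\lambda K'/\pi$
become
\[
\frac1\lambda\Big[\frac{\sn\lambda w\,\dn\lambda w}{\cn\lambda w}
-Z(\lambda w)\Big]=\frac1{2K},\qquad
e^{-\pi K'/K}=p\,e^{-\pi^2w/K},
\]
where $p=e^{-2\pi^2/\lambda}$. The left side of the first equation is analytic
in $\lambda,w,k^2$, and equals $wE/K$ at $\lambda=0$. So the equation defines
$w$ as an analytic function of $(\lambda,k^2)$ near the origin, with
$w=1/(2E)$ at $\lambda=0$ and $\tan\lambda w=\lambda/\pi$ at $k=0$. The left
side of the second equation is the nome $k^2/16+O(k^4)$. So this equation
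defines $k^2$ as an analytic function of $(\lambda,p)$, with
$k^2\sim16e^{-2}p$. By uniqueness, this solution is $k_c$.

Therefore $T_c$ and $r$ are analytic in $(\lambda,k^2)$. At $\lambda=0$ they
are $k'^2$ and $E^2=\frac14\pi^2(1-\frac12k^2+\cdots)$. At $k=0$ they are 1
and $\rho^2(1+\pi^2/\lambda^2)$, which are the values of case 1 with
$\mu^2=-\lambda^2$.

Let $\kappa_0$ be the expression for $\kappa$ in case 1. It is analytic in
$\mu^2$, hence in $q$, near $q=4$. We have shown that $\log(\kappa/\kappa_0)$
is $p$ times an analytic function of $(\lambda,p)$. From (\ref{kappa}) and
(\ref{order}), as $q\to4^+$,
\begin{equation}\label{essential}
\log\frac{\kappa}{\kappa_0}\sim-\frac{192\,e^{-2\pi^2/\lambda}}{e^2(12-\pi^2)},
\qquad
\cM\sim\frac{24(4+\pi^2)}{\pi e\,(12-\pi^2)}\,e^{-\pi^2/\lambda},
\end{equation}
where $\lambda\sim\frac12\sqrt{q-4}$. So $\kappa-\kappa_0$ is non-zero just
above $q=4$, but all its derivatives tend to zero there. This completes the
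proof of the theorem.

\section*{Summary}

On non-separable rooted maps the Potts model has a first-order transition
across the self-dual line if and only if $q>4$. Its free energy has an
essential singularity at $q=4$, as on the square lattice. Non-separability is
needed for this. For all maps, $\Psi$ is singular at $T=1$ for every $q$, and
by (\ref{bound}) the growth rate changes only at second order in $\xi,\eta$.

Formula (\ref{essential}) suggests why small maps point to a much larger
$q_c$. Even at $x=9.5$, keeping only the leading order in $k$ in the previous
section gives $k_c\simeq0.016$ and $\cM\simeq0.08$. For a map of 56 edges this
would displace $i$ from its central value by only about two. The estimate in
\cite{Baxter01} came from the sign of the curvature of the distribution of $i$
at $i=m/2$. We have determined the threshold for $\cM$ and for the jump in the
derivative of $\kappa$, and make no claim about the limit of that finite-size
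criterion.

Baxter also conjectured that $R(m)\sim{\rm const}\cdot\kappa^m m^{-\tau}$ with
$\tau=5/2$ for all positive $x,y$. If this form holds at $x=y$, the
singularities found above force $\tau=5/2$ for $q>4$ and
$\tau=2+\mu/(\pi-\mu)$ for $q<4$. The latter is the exponent already known for
all maps \cite{GS}. At $q=4$, (\ref{exponent}) excludes a pure power. So on
the self-dual line the conjecture fails for $0<q\le4$, $q\neq1$. For $q>4$ we
have not proved the asymptotic form itself, since that would require control
of $B$ on the whole circle $|v|=v_c$.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we prove the lemma, using the decomposition of \cite{BBG}. Given $(M,S)$,
colour the vertices of $M$ with $+$. Place a vertex of colour $-$ in each face
and join it to every corner of that face. Keep the edges of $S$ and replace
the other edges of $M$ by their duals. This is a bijection onto triangulations
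in which every triangle has vertices of both colours. The triangles, linked
through their two-coloured edges, form $C+D$ closed rings.

Give weight $te^{\pm\xi}$ to a vertex of colour $\pm$, weight $e^{\mp\eta}$ to
an edge with both ends of colour $\pm$, and weight $n$ to a ring. The
triangulation then has $nt^{m+2}$ times the weight (\ref{weight}).

Let $F^\pm_\ell$ be the total weight of such triangulations of a disc, whose
rooted outer face has valency $\ell$ and only vertices of colour $\pm$. The
boundary need not be simple, and $F_0^\pm=te^{\pm\xi}$. Opening the
two-coloured edge at the root corner, and inserting a loop at its $+$ end,
gives
\begin{equation}\label{F1}
F_1^+=n\,e^{-\eta}\,t^2\,\Psi(t).
\end{equation}

For $\ell\ge1$, the root edge of a disc is either an isthmus or the base of a
triangle in a ring. Suppose that this ring has $a$ further bases of the same
colour and $a'$ of the other colour. They can be ordered in
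$\binom{a+a'}{a}$ ways. Removing the root edge and the ring leaves two discs,
of perimeters $\ell-1+a$ and $a'$. Hence
\begin{equation}\label{rec}
e^{\pm\eta}F^\pm_\ell=\sum_{a+a'=\ell-2}F^\pm_aF^\pm_{a'}
+n\sum_{a,a'\ge0}\binom{a+a'}{a}F^\pm_{\ell-1+a}\,F^\mp_{a'} .
\end{equation}
Use the norm $\sum_\ell4^\ell(|F^+_\ell|+|F^-_\ell|)$. Since
$\binom{a+a'}{a}\le2^{a+a'}$, the right side of (\ref{rec}) is a bounded
quadratic map. By the contraction principle, for small $te^{\pm\xi}$ there is
exactly one solution of small norm. It is obtained by iteration, so it is the
sum of the combinatorial series.

Now take $W_\pm$ as in the lemma, and define numbers $F^\pm_\ell$ by
\[
W_\pm(z)=\sum_{\ell\ge0}(\mp2)^\ell F^\pm_\ell\,(z\mp1)^{-\ell-1}.
\]
By Cauchy's estimate $8^\ell|F_\ell^\pm|$ is uniformly small, so their norm is
small. By (\ref{cut}), the function
\[
W_\pm^2-\big[nW_\mp+\tfrac14e^{\pm\eta}(z\mp1)\big]W_\pm
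\]
has no jump across $I_\pm$. It is therefore analytic for $|z\mp1|\le1/4$. The
vanishing of its coefficient of $(z\mp1)^{-\ell}$ is precisely (\ref{rec}). So
these numbers are the combinatorial ones, and (\ref{readN}) follows from
(\ref{F1}).

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

Here we derive (\ref{PA})--(\ref{TNdot}). Let $\vartheta={\rm am}(u,k)$, so
that $Y=E(\vartheta,k)-\lambda(K'-E')/\pi$. We use the standard derivatives
\cite[Section 710]{BF}
\begin{gather*}
kk'^2\,\partial_k\vartheta\big|_u=d\,[k'^2u-E(\vartheta,k)]+k^2sc,\qquad
k\,\partial_kE(\vartheta,k)\big|_\vartheta=E(\vartheta,k)-u,\\
kk'^2\,\rd K'/\rd k=k^2K'-E',\qquad k\,\rd(K'-E')/\rd k=-E' .
\end{gather*}
With $u=\lambda K'/\pi$ they give
\[
Y^2\dot\vartheta=k^2sc-dY,\qquad Y^2\dot Y=k^2c\,(sd-cY).
\]
Since $s=\sin\vartheta$, $c=\cos\vartheta$ and $d^2=1-k^2s^2$, it follows that
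\begin{gather*}
\dot k/k=A(P-Q),\qquad \dot s/s=A(Q-1),\qquad \dot c/c=P(1-Q),\\
\dot d/d=Q(1-P),\qquad \dot Y/Y=AQ(P-1).
\end{gather*}
Adding these logarithmic derivatives gives (\ref{PA}), together with
\[
\dot Q/Q=P-Q-A(1-2P+PQ).
\]
Equation (\ref{Tdot}) follows from $T=1-PQ$. Next differentiate
$J=A(P+Q-2PQ)$ and collect powers of $A$. The result is
\[
\dot J=(4A+6A^2)\,PQ(1-P)(1-Q)=(2+3A)\,\dot T .
\]
As $TN=T-\rho^2(T+J)/3$, this proves (\ref{TNdot}).

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

Here we prove (\ref{off}). We write $\partial$ for a derivative in any
direction in the space of $(k,\gamma,\delta)$, at fixed $\lambda$ and $z$. The
\emph{critical point} is $(k_c,0,0)$. Since $k_c$ is a simple root of $P=1$,
all quantities depend analytically on $\lambda$, and all estimates are locally
uniform in $\lambda>0$.

\subsection*{Continuation towards the critical point}

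Let $g(w)\sn(w+u)=h_0+h_1\psi+h_2\psi^2+\cdots$, so that
\[
h_0=s,\qquad h_1=sY+cd,\qquad 2h_2=s(Y^2-k^2s^2-d^2-k^2c^2)+2cdY .
\]
Expand $f$ using $\psi=\delta+\alpha/(z-\beta)$, and compare with (\ref{inf}).
At $\gamma=\delta=0$ and fixed $k$ the even functions $\alpha,\omega,T$ are
stationary, and we obtain
\begin{equation}\label{lin}
\begin{split}
-\rho\,\partial\eta&=g_1\,\partial\delta+h_0\,\partial\gamma,\\
\partial\beta-\partial\eta&=\alpha\,(2g_2\,\partial\delta+h_1\,\partial\gamma),\\
\rho T\,\partial\xi&=2\alpha^2(3g_3\,\partial\delta+h_2\,\partial\gamma).
\end{split}
\end{equation}
From (\ref{gj}), $3g_3h_0-g_1h_2=\Delta$. So $(k,\xi,\eta)$ are local
coordinates at every point of the self-dual line with $k_c<k<1$.

Fix $k_c<k_1<k_0<1$, with $k_0$ near enough to 1 for the lemma to apply. By
compactness, the points with given small $\xi,\eta$ form an analytic curve
over $k_1\le k\le k_0$, on which $\rd v/\rd k<0$. This curve continues $B(v)$
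analytically along the real axis. It remains to follow it near the critical
point.

\subsection*{Coordinates at the critical point}

The inner end-points of $I_+$ and $I_-$ are $a_+$ and $-a_-$, where
$a_\pm=\pm\beta+k\alpha/(1\mp k\delta)$. Let $\sigma_\pm$ be the difference
between $a_\pm$ and its critical value.

As $h_0=s\neq0$, we may use $(k,\delta,\eta)$ as coordinates at the critical
point. There $cY=sd$, so at fixed $k$ and $\eta$ equations (\ref{lin}) give
$\partial\beta=-\alpha\,\partial\delta$. Hence
$\partial a_\pm/\partial\delta=\mp\alpha k'^2$. Also $\dot Y=0$ there, so
$\partial a_\pm/\partial k=\alpha$. Thus $(\sigma_+,\sigma_-,\eta)$ are local
coordinates. Duality exchanges $\sigma_+$ and $\sigma_-$, and the self-dual
line with $k>k_c$ is $\sigma_+=\sigma_->0$, $\eta=0$.

\subsection*{A residue identity}

The next step is in the spirit of Rauch's formulae for the variation of branch
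points. Let $G(w)$ be meromorphic, with period $2\ri K'$ and
$G(w+4K)=e^{2\lambda}G(w)$. Put $\bar G(w)=e^{-\lambda}G(2K-w)$. Both
$(G,\bar G)$ and $(\partial f,\partial\bar f)$ obey (\ref{jump}), so
\begin{equation}\label{pair}
G\,\partial\bar f+\bar G\,\partial f
=(G+\bar G)\,\partial U-\rho\,(G-\bar G)\,\partial V
\end{equation}
is a single-valued function of $z$. Near an end-point $a$ of a cut, $f$ and
$\bar f$ are analytic in $(z-a)^{1/2}$ and the parameters. So $\partial f$ and
$\partial\bar f$ are each a multiple of $(z-a)^{-1/2}\,\partial a$ plus a
bounded term. If $G$ is finite at $a$, then (\ref{pair}) is regular there.

First take $G=(z-\beta)g(w)$ and $G=(z-\beta)g(w)\sn(w+u)$. In each case
(\ref{pair}) is a polynomial in $z$, so its coefficient of $1/z$ at infinity
vanishes. This gives two linear equations for the derivatives of the $z^{-2}$
coefficients of $f$ and $\bar f$. At the critical point their determinant is
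$\pm2s\ne0$. By (\ref{inf}) the other terms involve only
$\partial T,\partial\xi,\partial\eta$. Hence
\begin{equation}\label{dv}
\partial\log v=\nu\,\partial\log T+\nu_1\,\partial\xi+\nu_2\,\partial\eta,
\end{equation}
with $\nu,\nu_1,\nu_2$ analytic at the critical point.

For $k$ just above $k_c$, the variables $(T,\xi,\eta)$ are coordinates and $v$
is even in $(\xi,\eta)$. So $\nu$ agrees with (\ref{nu}) and is even under
duality, while $\nu_1,\nu_2$ vanish on the self-dual line. By (\ref{second}),
at the critical point
\begin{equation}\label{dnu}
\partial\nu/\partial\sigma_+=\partial\nu/\partial\sigma_-\ne0 .
\end{equation}

Next take $G=G_1-G_2$, where
\[
G_1=g(w)\,\frac{\dn(w+u)}{\dn w},\qquad G_2=ks\,g(w)\,\frac{\cn(w+u)}{\dn w}.
\]
Then $\bar G(w)=G_1(-w)+G_2(-w)$. In the closed strip $G_1$ and $G_2$ have
poles only at $w=\pm K+\ri K'$. Those at $-K+\ri K'$ cancel in $G$, because
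\[
\dn(u-K+\ri K')=\ri k's/c,\qquad \cn(u-K+\ri K')=\ri k'/(kc).
\]
So the only finite singularity of (\ref{pair}) is at most a simple pole at
$z=a_+$, with residue proportional to $\partial\sigma_+$. This residue equals
the coefficient of $1/z$ at infinity. As $G$ is finite at $z=\infty$, that
coefficient is a linear combination of $\partial T,\partial\xi,\partial\eta$,
with coefficients analytic in the parameters.

We evaluate it at the critical point. There $cY=sd$ and $k'^2=TY^2c^2/s^2$, so
\[
G_1=d+O(z^{-1}),\qquad
\frac{G_2}{ksc}=1-\frac{TY^2+k'^2}{2}\,\psi^2+\cdots
=1-\frac{rT}{2z^2}+\cdots .
\]
From (\ref{inf}), neglecting terms of order $z^{-2}$,
\[
\partial U=-\partial\eta+\rho^2\,\partial T/(2z),\qquad
\partial V=-z\,\partial\eta+T\,\partial\xi/(2z).
\]
The coefficient of $1/z$ in (\ref{pair}) is therefore
$\rho^2Td\,[\partial\log T+b\,(\partial\xi+r\,\partial\eta)]$.

Keep $b$ and $r$ fixed at their critical values, and define
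\[
X_\pm=\log(T/T_c)\pm b\,(\xi+r\eta).
\]
We have proved the upper case of the following identity, and the lower case is
its dual:
\begin{equation}\label{key}
\partial X_\pm+\Gamma_\pm\,\partial\xi+\Gamma'_\pm\,\partial\eta
=\Lambda_\pm\,\partial\sigma_\pm .
\end{equation}
Here $\Gamma_\pm,\Gamma'_\pm,\Lambda_\pm$ are analytic, and
$\Gamma_\pm,\Gamma'_\pm$ vanish at the critical point.

Taking $\partial$ along the self-dual line, where $\dot T=0$ at $k_c$, shows
that $\Lambda_\pm$ also vanish at the critical point. So do the gradients of
$X_\pm$, and hence $\partial\xi/\partial\sigma_\pm$. On the surface $\eta=0$,
(\ref{key}) now gives
$\partial X_\pm/\partial\sigma_\mp=-\Gamma_\pm\,\partial\xi/\partial\sigma_\mp
=O(|\sigma|^2)$. Consequently
\begin{equation}\label{normal}
X_\pm=L\,\sigma_\pm^2+O(|\sigma|^3+|\sigma||\eta|+\eta^2).
\end{equation}
The constant $L$ is the same for both signs by duality, and is positive by
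(\ref{second}).

\subsection*{The radius of convergence}

Let $\xi+r\eta>0$. Define $\varepsilon>0$ and $\eta_0$ by
\[
2b\,(\xi+r\eta)=L\varepsilon^2,\qquad \eta=\eta_0\,\varepsilon^2,
\]
and let $\varepsilon\to0$ with $\eta_0$ bounded. This covers a sector about
the ray $\xi=\eta>0$.

The curve with these values of $\xi,\eta$ is $X_+-X_-=L\varepsilon^2$. Put
$\sigma_-=\varrho\cos\varphi$, $\varepsilon=\varrho\sin\varphi$ and
$\sigma_+=\varrho H$. By (\ref{normal}) its equation becomes
\[
H^2-1+\varrho\times(\text{an analytic function})=0 .
\]
By the implicit function theorem there is an analytic solution
$H=1+O(\varrho)$, for all $\varphi$ and all $\varrho$ up to some fixed
$\varrho_0$.

For fixed $\varepsilon$ this gives an arc parametrized by $\sigma_-$. As
$\varepsilon\to0$, the end of the arc with $\sigma_->0$ tends to the point
$\sigma_+=\sigma_-=\varrho_0$ of the self-dual line. Choose $k_1$ to be the
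modulus of this point. Since $(k,\xi,\eta)$ are coordinates there, the arc
continues the curve constructed above.

On the arc,
\[
\log(T/T_c)=X_-+\tfrac12L\varepsilon^2
=L(\sigma_-^2+\tfrac12\varepsilon^2)
+\varrho^3\times(\text{analytic in }\varrho,\varphi,\eta_0).
\]
The first two derivatives of this with respect to $\sigma_-$ are
$2L\sigma_-+O(\varrho^2)$ and $2L+O(\varrho)$. So if $\varrho_0$ is small, $T$
has exactly one stationary point on the arc. It is a non-degenerate minimum,
at $\sigma_-=O(\varepsilon^2)$.

By (\ref{dv}), $\rd\log v=\nu\,\rd\log T$ on the arc, with $\nu<0$. So $v$
increases, with non-zero derivative, until this point, where it has a
non-degenerate maximum $v_*$. There
$\rd\sigma_+/\rd\sigma_-=O(\varepsilon)$, so $\rd\nu/\rd\sigma_-\ne0$ by
(\ref{dnu}). Thus $B$ is analytic on $[0,v_*)$ and, by (\ref{nu}), singular at
$v_*$. By Pringsheim's theorem $\phi=-\log v_*$.

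Finally, integrate (\ref{dv}) from the critical point to this point, along a
straight line in the coordinates $(\sigma_+,\sigma_-,\eta)$. On this line
$\nu-\nu_c,\nu_1,\nu_2$ are $O(\varepsilon)$, and the total variations of
$\log T,\xi,\eta$ are $O(\varepsilon^2)$. Hence
\[
\log(v_*/v_c)=\tfrac12\nu_cL\varepsilon^2+O(\varepsilon^3)
=\nu_c\,b\,(\xi+r\eta)+O(\varepsilon^3).
\]
By the implicit function theorem, the values of $\sigma_\pm/\varepsilon$ at
the minimum are analytic in $(\varepsilon,\eta_0,\lambda)$, including at
$\varepsilon=0$. So the remainder is $\varepsilon^3$ times an analytic
function of these variables, and its derivative with respect to $\xi$ is
$O(\varepsilon)$. This proves both lines of (\ref{off}).

\end{document}
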